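\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\df}[1]{\textit{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Fairness, efficiency and incentives]{Fairness and efficiency for allocations with incentive constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without money, strategy-proofness is incompatible with efficiency and equal treatment. We show that the conflict disappears, exactly and in markets of every size, when incentives are Bayesian. Suppose that preferences are drawn independently from any common prior and that the constraints treat agents alike. Then some anonymous, Bayesian incentive compatible mechanism selects a Pareto optimal lottery at every profile and is first-best at the interim stage. In the random assignment problem it is also interim envy-free, and every type weakly prefers it to the uniform lottery. The mechanism is a pseudo-market in which types spend a fixed budget on their expected externality. With unit demand the construction extends to arbitrary independent priors and budgets, and it contains the Hylland--Zeckhauser theorem as the case of known preferences.
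\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether resources can be allocated fairly and efficiently, without money, when preferences are private information. The problem is well understood when preferences are known. Hylland and Zeckhauser (1979) give all agents the same budget of artificial currency and let them buy probability shares. Echenique, Miralles and Zhang (2021) show that fairness and efficiency can be reconciled with participation constraints and quantity constraints. They leave incentives aside, and here the classical results are negative. Zhou (1990) proves that, with three or more agents, no random assignment mechanism is strategy-proof, Pareto optimal and symmetric. Similar impossibilities hold for exchange (Hurwicz, 1972) and voting (Hylland, 1980). Positive results have relied on large markets, on repetition, or on weaker notions of efficiency.

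With money and quasi-linear utility there is a well-known way out. If truth-telling need only be a Bayesian equilibrium, the expected externality mechanism of Arrow (1979) and d'Aspremont and G\'erard-Varet (1979) is fully efficient. If the agents are ex ante identical and have equal shares, they can all be induced to participate (Cramton, Gibbons and Klemperer, 1987). We show that money is not needed for these conclusions.

Our main result (Theorem~\ref{thm:main}) concerns agents who are ex ante identical. For any number of agents, any prior, and any constraints that treat agents alike, there is an anonymous and Bayesian incentive compatible mechanism that chooses a Pareto optimal lottery at every profile. Moreover, no other mechanism improves on it for the agents' types, not even one that ignores incentives. The theorem covers random assignment, course allocation with complementarities, exchange and voting. In random assignment the mechanism is interim envy-free and respects the participation constraints given by the uniform lottery (Corollary~\ref{cor:fair}). So Zhou's impossibility has no Bayesian counterpart for identically and independently distributed preferences.

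The mechanism is a market outcome (Theorem~\ref{thm:eq}). Each type chooses a welfare weight, the allocation maximizes weighted welfare, and each agent is charged a Vickrey--Clarke--Groves tax in tokens. A higher weight buys more influence and raises the tax. In equilibrium every type picks the weight at which her \emph{expected} tax exhausts her budget, unless she is satiated first. The expected externality transfer then does not depend on the report, so it need not be paid. This construction also accommodates unequal agents. With unit demand, it yields a version of the Hylland--Zeckhauser market for arbitrary independent priors and arbitrary budgets (Theorem~\ref{thm:HZ}).

The guarantees have limits. The mechanism depends on the prior, and the absence of envy holds at the interim stage, not profile by profile. Participation constraints that come from arbitrary unequal endowments cannot in general be met (Example~\ref{ex:MS}).

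Section~\ref{sec:lit} reviews earlier work. Sections~\ref{sec:model} and~\ref{sec:main} contain the model and the main results. Section~\ref{sec:disc} shows that the budget condition is necessary and discusses endowments. Section~\ref{sec:school} treats school choice. The remaining sections contain the proofs.

\section{Related literature}\label{sec:lit}

The Bayesian literature without transfers has mostly studied \emph{ex ante} efficiency, which amounts to fixing one welfare weight per agent. Under this criterion the first best is unattainable (B\"orgers and Postl, 2009; Ehlers, Majumdar, Mishra and Sen, 2020). Kikuchi and Koriyama (2023) prove that, for full-support densities, only dictatorships are ex ante efficient and Bayesian incentive compatible. They leave the cases of interim and ex post efficiency open. Theorem~\ref{thm:main} shows that in both cases the impossibility fails for every i.i.d.\ prior. Miralles (2012) characterizes second-best mechanisms for two objects, and Azrieli and Kim (2014) do so for two alternatives. Dasgupta and Mishra (2022) and Gkatzelis, Psomas, Tan and Verma (2023) obtain Bayesian incentive compatibility with ordinal efficiency, for priors that treat the objects symmetrically. The latter also show that maximizing a standard welfare function, such as the Nash product, is not incentive compatible. We require efficiency with respect to cardinal utilities and make no assumption on the shape of the prior.

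A second line of work obtains approximate incentive compatibility in large markets: see He, Miralles, Pycia and Yan (2018), Azevedo and Budish (2019), and, for general combinatorial assignment with finitely many types, Echenique, Erlanson and Vakarova (2026). Jackson and Sonnenschein (2007) and Gorokh, Banerjee and Iyer (2021) approach efficiency by linking many copies of a problem. Abebe, Cole, Gkatzelis and Hartline (2020) keep strategy-proofness and give up a factor in efficiency. These results offer more robustness or stronger welfare criteria than ours in some respects, but each involves an approximation. Our results are exact and concern a single market of fixed size.

Our methods have two close antecedents. One is the search for fair welfare weights in Echenique, Miralles and Zhang (2021) and Cole and Tao (2021). The other is Braverman (2021), who proposes rescaling utilities so that agents' Vickrey--Clarke--Groves payments in tokens are equalized. He proves that, with known unit-demand preferences, some rescaling yields a Hylland--Zeckhauser equilibrium. For general problems his incentive guarantee is approximate and conditional on the convergence of a learning process. The idea of equalizing externalities is his. We equalize them across the \emph{types} of an agent, in expectation, and prove that this can be done exactly. The smoothing in our proof is the exponential mechanism with the payments of Huang and Kannan (2012).

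\section{The model}\label{sec:model}

\subsection{Notation and preliminary definitions}
For a Polish space $Y$, let $\Delta(Y)$ be the set of Borel probability measures on $Y$, with the weak topology. Functions on $Y$ are extended to $\Delta(Y)$ by taking expectations. We use the convention $\infty\cdot 0=0$, and write lsc for lower semicontinuous.

The proofs use two standard facts. In both, $Y$ is Polish and $K$ is a compact metric space.

\begin{fact}[Balder, 1984; Valadier, 1990]\label{fact:lsc}
Let $\pi_k\to\pi$ in $\Delta(Y\times K)$, where all $\pi_k$ have the same marginal on $Y$. If $f:Y\times K\to(-\infty,\infty]$ is Borel, bounded below, and lsc in its second argument, then $\int f\,d\pi\le\liminf_k\int f\,d\pi_k$.
\end{fact}

\begin{fact}[Brown and Purves, 1973]\label{fact:sel}
Let $D\subseteq Y\times K$ be Borel with nonempty compact sections $D_y$. If $f:D\to[0,\infty]$ is Borel and lsc in its second argument, then some Borel map selects, for each $y$, a minimizer of $f(y,\cdot)$ on $D_y$.
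\end{fact}

\subsection{Model}
An \df{allocation problem} consists of the following.
\begin{itemize}
\item A set of agents $I=\{1,\ldots,N\}$, with $N\ge2$.
\item A compact metric space $C$ of bundles.
\item A nonempty closed set $\A\subseteq C^N$ of feasible allocations $a=(a^1,\ldots,a^N)$.
\item For each agent $i$, a prior $\mu^i\in\Delta(\U)$. Here $\U$ is the set of continuous functions $v:C\to[0,1]$, with the sup norm.
\end{itemize}
Elements of $\U$ are von Neumann--Morgenstern utilities, which we call \df{types}. The range $[0,1]$ is a normalization. Agent $i$ privately observes her type $u^i\sim\mu^i$, and types are independent.

In the \df{random assignment problem}, $C$ is a finite set $O$ of objects with positive integer capacities $Q=(q_l)_{l\in O}$, where $\sum_l q_l\ge N$. The set $\A$ consists of the assignments of one object to each agent that respect capacities. In combinatorial assignment, $C$ is a set of packages. In an exchange economy, $C$ is a box in $\R^n$. In voting, $C$ is the set of alternatives and $\A$ is the diagonal of $C^N$.

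\subsection{Mechanisms}
A \df{mechanism} is a Borel map $x:\U^N\to\Delta(\A)$. We write $x^i(u)\in\Delta(C)$ for agent $i$'s lottery at the profile $u$. Her \df{interim lottery} when she reports $v$ is $\bar x^i(v)=\E\,x^i(v,u^{-i})$. The mechanism is \df{Bayesian incentive compatible} (BIC) if
\[
v(\bar x^i(v))\ge v(\bar x^i(v'))\qquad\text{for all } i\in I \text{ and all } v,v'\in\U.
\]

\subsection{Pareto optimality}
A lottery in $\Delta(\A)$ is \df{Pareto optimal} at $u$ if no other lottery in $\Delta(\A)$ gives every agent at least the same expected utility and some agent more. This is the criterion of Hylland and Zeckhauser and of Zhou. It is stronger than Pareto optimality of each realized allocation.

A mechanism $x$ is \df{interim Pareto optimal} if there is no mechanism $y$ with $u^i(\bar y^i(u^i))\ge u^i(\bar x^i(u^i))$ almost surely for all $i$, and with strict inequality with positive probability for some $i$. We do not require $y$ to be BIC, so this is the classical, or first-best, notion of Holmstr\"om and Myerson (1983).

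We call $x$ \df{efficient} if it is interim Pareto optimal and $x(u)$ is Pareto optimal at every $u\in\U^N$.

\subsection{Fairness and participation}
Agents $i$ and $j$ are \df{interchangeable} if $\mu^i=\mu^j$ and exchanging the coordinates $i$ and $j$ maps $\A$ to itself. A mechanism is \df{anonymous} if permuting the reports permutes the assignments in the same way.

Type $v$ of agent $i$ \df{envies} agent $j$ if $v(\E\,x^j(v,u^{-i}))>v(\bar x^i(v))$. Her \df{participation constraint} for an endowment $\omega^i$ is $v(\bar x^i(v))\ge v(\omega^i)$.

The problem has \df{fixed supply} if $C\subseteq\R^n$ and $\sum_i a^i=Q$ for all $a\in\A$. A type is then \df{linear} if it is the restriction of an affine function. A random assignment problem with $\sum_lq_l=N$ has fixed supply, once objects are identified with unit vectors. In that problem all types are linear, and $Q/N$ is the uniform lottery.

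\subsection{Equilibrium}
Define the \df{loss} of type $v$ of agent $i$ by
\[
r^i(v,a)=\max_{\hat a\in\A}v(\hat a^i)-v(a^i)\in[0,1].
\]
Given a profile $u$ and weights $w\in[0,\infty]^N$, let
\[
L_w(a)=\sum_j w^jr^j(u^j,a),\qquad L^{-i}_w(a)=\sum_{j\ne i}w^jr^j(u^j,a).
\]
Let $R_w$ and $R_w^{-i}$ be the minima of these two functions over $\A$. The dependence on $u$ is left implicit. With finite weights, minimizing $L_w$ is the same as maximizing weighted welfare. An infinite weight is a demand for a favorite bundle. Agent $i$'s \df{tax} at $a$ is
\[
t^i=L_w^{-i}(a)-R_w^{-i}\ge0.
\]
We set $t^i=0$ if $R_w^{-i}=\infty$.

An \df{equilibrium with budgets} $b\in\R^N_+$ is a random triple $(u,w,a)$, with values in $\U^N\times(0,\infty]^N\times\A$, that satisfies three conditions.
\begin{itemize}
\item[(E1)] The pairs $(u^i,w^i)$ are independent across agents, and $u^i\sim\mu^i$.
\item[(E2)] $L_w(a)=R_w$ almost surely, and $\E R_w<\infty$.
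\item[(E3)] Almost surely, $\E[t^i\mid u^i,w^i]\le b^i$, with equality if $w^i<\infty$.
\end{itemize}
The equilibrium \df{induces} the mechanism in which $x(u)$ is the law of $a$ given $u$. Taxes are an accounting device. They do not enter anyone's utility.

Let $G$ be the group of permutations generated by exchanges of interchangeable agents who have equal budgets. An equilibrium is \df{symmetric} if its law is invariant under $G$. A mechanism is \df{symmetric} if $x(\sigma u)=\sigma x(u)$ for all $\sigma\in G$.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
If all agents are interchangeable, there exists a mechanism that is anonymous, Bayesian incentive compatible and efficient.
\end{theorem}

\begin{corollary}\label{cor:fair}
Suppose in addition that the problem has fixed supply. In any such mechanism, every linear type envies no one and satisfies her participation constraint for the equal division $Q/N$.

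In particular, take any random assignment problem with $\sum_lq_l=N$ and any common prior. There is an anonymous, BIC and efficient mechanism in which no type envies any agent, and every type weakly prefers her interim lottery to the uniform lottery.
\end{corollary}

Theorem~\ref{thm:main} follows from the existence of equilibrium. The next theorem also allows for different priors, different budgets, and constraints that distinguish among agents. Say that \df{agents are substitutes} if, for almost every $u$ and every $w\in\R^N_+$, the function
\[
J\mapsto \max_{a\in\A}\sum_{j\in J}w^ju^j(a^j)
\]
is submodular on the subsets of $I$. This holds in the random assignment problem (Shapley, 1962). It also holds for multi-unit demand with gross substitutes and free disposal (Ausubel and Milgrom, 2002).

\begin{theorem}\label{thm:eq}\leavevmode
\begin{enumerate}
\item If all agents are interchangeable, there is a symmetric equilibrium in which all agents have the same budget.
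\item Suppose that agents are substitutes, or that each agent's type is a constant function with positive probability. Then for every $b\in\R^N_{++}$ there is a symmetric equilibrium with budgets $b$.
\item The mechanism induced by any equilibrium can be changed on a null set of profiles so that it is Bayesian incentive compatible and efficient. If the equilibrium is symmetric, the resulting mechanism can be taken to be symmetric.
\end{enumerate}
\end{theorem}

\subsection{Remarks on Theorem~\ref{thm:main}}
Theorem~\ref{thm:main} cannot be extended to dominant strategies, by Zhou's theorem. It cannot be extended to ex ante efficiency, by the theorem of Kikuchi and Koriyama. What makes the difference is that interim efficiency allows one welfare weight per \emph{type}, and this is enough freedom to satisfy the incentive constraints.

A special case shows why. Suppose that the prior is uniform on finitely many types. Relabeling the reports by a permutation turns one anonymous mechanism into another, and it permutes the types' interim lotteries. (Relabelings of this kind are used by Jackson and Sonnenschein, 2007, and with money by Bei and Huang, 2011.) So we may regard the types as agents in a constrained allocation problem in which every swap is feasible. Incentive compatibility is the absence of envy in that problem. The argument for Theorem~3 of Echenique, Miralles and Zhang (2021) then gives a mechanism that is BIC on the support of the prior and \emph{weakly} interim Pareto optimal.

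This argument does not give our theorem. Weak optimality allows some types to have zero weight, and then it says nothing about the profiles made up of those types. Nor can one simply approximate a general prior by finite ones, because a limit of efficient mechanisms need not be efficient. Our proof uses budgets to keep the weights under control.

\subsection{Remarks on Theorem~\ref{thm:eq}}
Incentive compatibility has a short explanation. By (E2), a type with a finite weight minimizes her weighted loss plus her tax. By (E3), no other report has a higher expected tax than her own. So no other report can give her a lower expected loss.

The expected externality mechanism is a special case. Suppose that utility is quasi-linear in an abundant good, and choose weights that equalize its marginal value. Then (E2) leaves the distribution of that good undetermined. Condition (E3) says that each agent's expected receipt of it equals the others' expected surplus, up to a constant.

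The difficulty lies in existence. An agent can have a very large weight and still pay nothing, because she is never pivotal. For example, majority rule with three voters and two alternatives is an equilibrium with zero budgets. In a sequence of approximate equilibria the weights may therefore diverge, and at different rates for different types. The key step is Lemma~\ref{lem:bound}, which uses independence to bound the total loss by tax revenue. It implies that a single normalization keeps all weights positive and leaves only satiated types with infinite weight.

\section{Discussion}\label{sec:disc}

\subsection{The budget condition is necessary}
When types vary continuously, constant expected taxes are the only way for a weighted utilitarian rule to be BIC. Given Borel functions $\la^j:\U\to(0,\infty]$, write $L_\la$ for $L_w$ at the weights $w^j=\la^j(u^j)$, and use the same convention for $L_\la^{-i}$, $R_\la$ and $R_\la^{-i}$.

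\begin{proposition}\label{prop:converse}
Let $x$ be BIC, and let $V\subseteq\U$ be a line segment on which $\la^i$ is bounded. Suppose that, for each $v\in V$, the lottery $x(v,u^{-i})$ minimizes $L_\la$ for almost every $u^{-i}$, and that $H(v)=\E\,L_\la^{-i}(x(v,u^{-i}))$ is finite. Then $H$ is constant on $V$, and hence so is agent $i$'s expected tax.
\end{proposition}

\subsection{An example with unequal endowments}
In any BIC mechanism, each type weakly prefers her interim lottery to the average lottery $\omega^i=\E\,x^i(u)$, since she can obtain $\omega^i$ by drawing her report from $\mu^i$. This observation is used by Segal and Whinston (2011) in quasi-linear models. So every equilibrium in Theorem~\ref{thm:eq} comes with endowments for which all participation constraints hold. The endowments cannot, however, be prescribed arbitrarily.

\begin{example}\label{ex:MS}
Two agents divide one unit of each of two goods. Agent $i$'s utility from $(z,m)$ is proportional to $\theta^iz+m$, where $\theta^1$ and $\theta^2$ are independent and uniform on $[0,\delta]$, with $\delta<1/6$. Corollary~\ref{cor:fair} applies if each agent owns half of each good. Suppose instead that agent 1 owns the first good and agent 2 owns the second. We claim that no BIC mechanism is almost surely Pareto optimal and satisfies all participation constraints.

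Suppose that one does. At each profile, let $z$ be agent 2's expected amount of the first good, and let $m$ be agent 1's expected amount of the second. Put $\psi=2(\theta^2-\theta^1)-\delta$. By Theorem~1 of Myerson and Satterthwaite (1983), incentive compatibility and participation imply $\E[\psi z]\ge0$.

Agent 2's participation gives $\E m\le\delta$, so $\Pr(m=1)\le\delta$. When $\theta^2>\theta^1$, Pareto optimality requires $z=1$ or $m=1$, and we have $\psi\ge-\delta$. When $\theta^2\le\theta^1$, we have $\psi z\le0$. Therefore
\[
\E[\psi z]\le\E[\psi\,;\,\theta^2>\theta^1]+\delta\Pr(m=1)\le-\delta/6+\delta^2<0,
\]
a contradiction.
\end{example}

\subsection{Open questions}
We do not know whether envy can be eliminated at every profile while keeping BIC and Pareto optimality at every profile. We do not treat correlated types, or heterogeneous agents outside the two cases of Theorem~\ref{thm:eq}(2). The proof uses a fixed point theorem and does not provide an efficient algorithm.

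\section{Application to school choice}\label{sec:school}

Echenique, Miralles and Zhang (2021) suggest expressing students' rights through an initial lottery over schools, and then reallocating in light of their cardinal preferences. Corollary~\ref{cor:fair} says that, for ex ante identical students and the uniform lottery, this can be done efficiently with exact incentives to report truthfully. Private outside options can be added as an object with capacity $N$. Theorem~\ref{thm:main} still applies, and Pareto optimality ensures that no student is ever placed in a school she finds worse than her outside option. Regional caps are also covered, since they do not distinguish among students.

In practice, students from different neighborhoods have different distributions of preferences, and a district may wish to favor some of them. The next theorem allows for both. It describes the mechanism through prices for schools. We identify lotteries over $O$ with vectors in $\R^O_+$.

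\begin{theorem}\label{thm:HZ}
Take any random assignment problem, any priors $\mu^1,\ldots,\mu^N$, and any budgets $b\in\R^N_{++}$. There exist a symmetric, BIC and efficient mechanism $x$, and a Borel price function $p:\U^N\to\R^O_+$, with the following properties.
\begin{enumerate}
\item Almost surely, $x^i(u)$ maximizes $u^i$ among the lotteries that cost at most $p(u)\cdot x^i(u)$, and objects that are not fully assigned have price zero.
\item For almost every type, $\E[p(u)\cdot x^i(u)\mid u^i]\le b^i$. Equality holds unless the type receives a favorite object with probability one.
\item If $b^i\ge b^j$, then a set of types of $i$ with positive probability does not envy $j$.
\end{enumerate}
\end{theorem}

Suppose that the priors are degenerate and the budgets are equal. Then (1) and (2) describe a Hylland--Zeckhauser equilibrium, and (3) is envy-freeness. With private information, budgets hold on average over the other students' preferences, and prices are chosen so that no student gains from her influence on them.

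\section{Proof of Theorem~\ref{thm:eq}(1) and (2)}\label{sec:exist}

Fix $b\in\R^N_{++}$, and let $\bar b=\max_ib^i$. For statement (1), take $b=(1,\ldots,1)$.

We first record some continuity properties. Each $r^i$ is jointly continuous. The function $L_w(a)$ is jointly lsc in $(u,w,a)$, because it is the supremum of the continuous functions obtained by truncating the weights. Hence $R_w$ is jointly lsc, and in particular Borel. For fixed $u$ and $a$, the map $w\mapsto L_w(a)$ is continuous from $[0,\infty]^N$ to $[0,\infty]$. So, for fixed $u$, the minimum $R_w$ is also upper semicontinuous in $w$, and is therefore continuous in $w$. The same statements hold for $L_w^{-i}$ and $R_w^{-i}$.

\subsection{Approximate equilibria}

\begin{lemma}\label{lem:approx}
For each integer $k\ge1$ there are continuous functions $\la^i:\U\to[b^i/2,kb^i]$, equal across each orbit of $G$, and a symmetric mechanism $x$, with the following property. If $w^i=\la^i(u^i)$ and $a$ is drawn from $x(u)$, then for all $i$
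\[
\E[L_w(a)-R_w]\le\frac1k,\qquad
\E\Big|\,\E[t^i\mid u^i]+\frac{w^i}{k}-b^i\Big|\le\frac1k .
\]
\end{lemma}

\begin{proof}
Let $\nu\in\Delta(\A)$ be $G$-invariant with full support. For $\ep>0$ and a continuous $f:\A\to\R$, let
\[
F(f)=-\ep\log\int e^{-f/\ep}\,d\nu,
\]
and let $g_f\in\Delta(\A)$ have density $e^{(F(f)-f)/\ep}$ with respect to $\nu$. The difference $F(f)-\int f\,dg_f$ is $\ep$ times the relative entropy of $g_f$ with respect to $\nu$. Thus
\begin{equation}\label{eq:gibbs}
\min f\le\int f\,dg_f\le F(f).
\end{equation}
As $\ep\downarrow0$, $F(f)$ decreases to $\min f$. Let $e(u)$ be the maximum of $F(L_w)-R_w$ over $w\in[0,k\bar b]^N$. By Dini's theorem, $e(u)\to0$ for each $u$. Since $e(u)\le Nk\bar b$, we can fix $\ep$ so that $\E\,e(u)\le1/k$.

For a continuous $r:\A\to[0,1]$ and $\eta\ge0$, define the smoothed tax
\[
\tau(\eta,r,f)=F(f+\eta r)-F(f)-\eta\int r\,dg_{f+\eta r}.
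\]
The function $\varphi(\eta)=F(f+\eta r)$ is smooth and concave, with $\varphi'(\eta)=\int r\,dg_{f+\eta r}\in[0,1]$. Since $\tau=\varphi(\eta)-\varphi(0)-\eta\varphi'(\eta)$, the smoothed tax is nondecreasing in $\eta$ and lies in $[0,\eta]$. Its derivative with respect to $r$, in a direction $h$, is $\eta^2/\ep$ times the covariance of $r$ and $h$ under $g_{f+\eta r}$. So $\tau$ is Lipschitz in $r$ with constant $\eta^2/\ep$.

Let $M=2k^3\bar b^2/\ep$. Let $\Lambda$ be the set of profiles of $M$-Lipschitz functions $\la^i:\U\to[b^i/2,kb^i]$ that are equal across each orbit of $G$. Under pointwise convergence $\Lambda$ is compact and convex, and it is metrizable because $\U$ is separable. For $\la\in\Lambda$, put
\[
P^i(v,\eta)=\E\,\tau\big(\eta,\,r^i(v,\cdot),\,L_\la^{-i}\big).
\]
The function $\eta\mapsto P^i(v,\eta)+\eta/k$ is continuous, has slope at least $1/k$, and lies between $\eta/k$ and $2\eta$. It therefore equals $b^i$ at a unique point $\Phi^i(\la)(v)$, which lies in $[b^i/2,kb^i]$.

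Since $v\mapsto r^i(v,\cdot)$ is $2$-Lipschitz, $P^i$ is $(M/k)$-Lipschitz in $v$ for $\eta\le k\bar b$. By the bound on the slope, $\Phi^i(\la)$ is $M$-Lipschitz. The invariance of $\nu$ and of the priors under $G$ then gives $\Phi(\la)\in\Lambda$. Dominated convergence and the bound on the slope show that $\Phi$ is continuous. By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $\la$.

Let $w^i=\la^i(u^i)$ and $x(u)=g_{L_w}$. This mechanism is symmetric, and the first inequality of the lemma follows from \eqref{eq:gibbs}. For the second, note that at each $u$
\[
\tau\big(w^i,r^i(u^i,\cdot),L_w^{-i}\big)-\E[t^i\mid u]
=\big[F(L_w)-L_w(x(u))\big]-\big[F(L_w^{-i})-R_w^{-i}\big].
\]
Both brackets lie in $[0,e(u)]$. Conditional on $u^i$, the first term on the left has expectation $P^i(u^i,w^i)=b^i-w^i/k$. The second inequality follows.
\end{proof}

\subsection{Taxes control losses}

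\begin{lemma}\label{lem:bound}
Let each $w^i$ be a bounded Borel function of $u^i$, let $a$ be any random allocation, and let $T=\sum_it^i$.
\begin{enumerate}
\item If agents are substitutes, then $R_w\le(N-1)T$ almost surely.
\item There is a constant $\kappa$, depending only on $N$, with the following property. If $m\ge0$, $\delta\in(0,1]$, and $\Pr\big(w^i\max_\A r^i(u^i,\cdot)\le m\big)\ge\delta$ for every $i$, then
\[
\E R_w\le \kappa\,(m+\delta^{-N}\E T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\subseteq I$, let $L_J=\sum_{j\in J}w^jr^j(u^j,\cdot)$ and $R_J=\min_\A L_J$. Note that $R_J=0$ when $|J|\le1$.

(1) The function $J\mapsto R_J$ is supermodular. Start from $\{j\}$ and add the other agents one at a time. This gives $R_I\le\sum_{i\ne j}(R_I-R_{I\setminus i})$. Summing over $j$, we get $\sum_i(R_I-R_{I\setminus i})\ge\frac{N}{N-1}R_I$. Hence
\[
T=(N-1)L_I(a)-\sum_iR_{I\setminus i}\ \ge\ \sum_i(R_I-R_{I\setminus i})-R_I\ \ge\ \frac{R_I}{N-1}.
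\]

(2) Fix $J$ with $|J|\ge2$. Let $B$ be the event that $w^j\max_\A r^j(u^j,\cdot)\le m$ for all $j\notin J$. On $B$ we have $R_{I\setminus i}\le R_{J\setminus i}+Nm$ for each $i\in J$. Also,
\[
\sum_{i\in J}L_{I\setminus i}(a)\ge(|J|-1)L_J(a)\ge R_J.
\]
Taxes are nonnegative, so on $B$
\[
T\ge\sum_{i\in J}t^i\ge R_J-\sum_{i\in J}R_{J\setminus i}-N^2m.
\]
The event $B$ has probability at least $\delta^N$, and it is independent of $R_J$ and of each $R_{J\setminus i}$. Taking expectations on $B$ and dividing by its probability yields
\[
\E R_J\le\delta^{-N}\E T+N^2m+\sum_{i\in J}\E R_{J\setminus i}.
\]
The claim follows by induction on $|J|$.
\end{proof}

\subsection{Existence of equilibrium}
Let $(\la_k,x_k)$ be given by Lemma~\ref{lem:approx}, and put
\[
s_k=\max\{1,\E R_{\la_k}\}.
\]
Let $\pi_k$ be the law of $(u,w,a)$ when $w^i=\la_k^i(u^i)/s_k$ and $a$ is drawn from $x_k(u)$. Write $\E_k$ for expectation under $\pi_k$. Weighted losses and taxes are homogeneous of degree one in $w$, so
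\begin{equation}\label{eq:scaled}
\E_kR_w\le1,\quad \E_k[L_w(a)-R_w]\le\frac1k,\quad
\E_k\Big|\,\E_k[t^i\mid u^i]+\frac{w^i}{k}-\frac{b^i}{s_k}\Big|\le\frac1k.
\end{equation}
The measures $\pi_k$ have the same marginal on $\U^N$, and $[0,\infty]^N\times\A$ is compact. Passing to a subsequence, we may assume that $\pi_k\to\pi$ and $1/s_k\to\beta\in[0,1]$. The limit $\pi$ is $G$-invariant. We show that it satisfies (E1)--(E3) with budgets $\beta b$, and then that its weights are positive.

\smallskip\noindent\emph{Conditions (E1) and (E2).} Independence and the marginals of $u$ are preserved by weak limits, so (E1) holds. Fact~\ref{fact:lsc} gives $\E_\pi R_w\le1$. Consider the function equal to $L_w(a)-R_w$ where $R_w<\infty$, and to $0$ elsewhere. It is nonnegative, and it is lsc in $(w,a)$ because $R_w$ is continuous in $w$. By Fact~\ref{fact:lsc} and \eqref{eq:scaled}, its expectation under $\pi$ is zero. This proves (E2).

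\smallskip\noindent\emph{Condition (E3).} For the same reason, $t^i$ is lsc in $(w,a)$. Let $h\ge0$ be a bounded continuous function of $(u^i,w^i)$. Under $\pi_k$, the weight $w^i$ is a function of $u^i$. So Fact~\ref{fact:lsc} and \eqref{eq:scaled} give
\[
\E_\pi[h\,t^i]\le\liminf_k\E_k[h\,t^i]\le\beta b^i\,\E_\pi h.
\]
Since $h$ is arbitrary, $\E_\pi[t^i\mid u^i,w^i]\le\beta b^i$ almost surely.

Now suppose also that $h$ vanishes for $w^i\ge W$, where $W$ is finite. For $w^i\le W$, define
\[
\tilde t=\begin{cases}R_w-R_w^{-i}-w^ir^i(u^i,a)&\text{if }R_w^{-i}<\infty,\\ W&\text{otherwise.}\end{cases}
\]
Since $R_w^{-i}\le R_w\le R_w^{-i}+w^i$, we have $|\tilde t|\le W$. The product $h\tilde t$, extended by zero for $w^i>W$, is bounded and upper semicontinuous in $(w,a)$. Where $R_w<\infty$ we have $t^i=\tilde t+L_w(a)-R_w$. Apply Fact~\ref{fact:lsc} to $-h\tilde t$, and use (E2) and \eqref{eq:scaled}:
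\[
\E_\pi[h\,t^i]=\E_\pi[h\tilde t]\ge\limsup_k\E_k[h\tilde t]=\lim_k\E_k[h\,t^i]=\beta b^i\,\E_\pi h.
\]
The last equality uses $w^i/k\le W/k$ wherever $h>0$. Since $h$ and $W$ are arbitrary, $\E_\pi[t^i\mid u^i,w^i]=\beta b^i$ almost surely on $\{w^i<\infty\}$.

\smallskip\noindent\emph{The weights are positive.} If $\beta>0$, then $w^i\ge\beta b^i/2>0$ almost surely under $\pi$. Dividing the weights by $\beta$ gives a symmetric equilibrium with budgets $b$.

At the unscaled weights $\la_k$, Lemma~\ref{lem:approx} gives $\E T\le\bar T$, where $\bar T=N+\sum_ib^i$. If agents are substitutes, Lemma~\ref{lem:bound}(1) shows that $s_k$ is bounded. If each agent's type is constant with positive probability, Lemma~\ref{lem:bound}(2) with $m=0$ shows the same. In both cases $\beta>0$, which proves statement (2).

It remains to consider interchangeable agents with $\beta=0$. Then $s_k=\E R_{\la_k}$ for large $k$, and $s_k\to\infty$. Suppose that $\pi(w^i=0)=2\delta>0$. By symmetry this holds for every $i$. The set $\{w^i<1/(2\kappa)\}$ is open, so for large $k$ and every $i$
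\[
\Pr\big(\la_k^i(u^i)<s_k/(2\kappa)\big)\ge\delta.
\]
Lemma~\ref{lem:bound}(2), with $m=s_k/(2\kappa)$, gives $s_k\le s_k/2+\kappa\delta^{-N}\bar T$. This contradicts $s_k\to\infty$. Hence the weights are almost surely positive, and $\pi$ is a symmetric equilibrium with zero budgets. This proves statement (1). \qed

\section{Proof of Theorem~\ref{thm:eq}(3), Theorem~\ref{thm:main} and Corollary~\ref{cor:fair}}\label{sec:props}

Fix an equilibrium $(u,w,a)$ with budgets $b$, and let $x$ be the induced mechanism.

\subsection{Optimal choice}
A \df{plan} for agent $i$ is a joint distribution of $(u^{-i},w^{-i})$ and an allocation, under which $(u^{-i},w^{-i})$ has its equilibrium law. Its \df{cost} is the expectation of $t^i$. Its \df{loss} for type $v$ is the expectation of $r^i(v,\cdot)$. A plan is \df{affordable} if its cost is at most $b^i$. It is \df{best for $v$} if it minimizes the loss for $v$ among affordable plans, and has the least cost among those minimizers. Let $d^i(v)$ be the infimum of the loss for $v$ over affordable plans.

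\begin{lemma}\label{lem:best}
For almost every $(u^i,w^i)$, the conditional law of $(u^{-i},w^{-i},a)$ is a plan that is best for $u^i$. In particular, $\E[r^i(u^i,a)\mid u^i,w^i]=d^i(u^i)$ almost surely.
\end{lemma}

\begin{proof}
The conditional law is a plan by (E1), and it is affordable by (E3). Note that $\E R_w^{-i}\le\E R_w<\infty$.

If $w^i<\infty$, then by (E2) this plan minimizes $w^i\cdot\text{loss}+\text{cost}$ over all plans. Its cost is exactly $b^i$, and $w^i>0$. So it is best.

If $w^i=\infty$, then by (E2) the allocation has zero loss for $i$ and minimizes $L_w^{-i}$ among the allocations with that property. Again the plan is best.
\end{proof}

\subsection{Deterministic weights}
Let $\la^i(u^i)=\E[w^i\mid u^i]\in(0,\infty]$. If the equilibrium is symmetric, choose the same version of $\la^i$ across each orbit of $G$.

\begin{lemma}\label{lem:pure}
The triple $(u,\la(u),a)$ is an equilibrium for some budgets. Moreover, almost surely,
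\begin{align}
\E[w^ir^i(u^i,a)\mid u^i]&=\la^i(u^i)\,d^i(u^i)=\E[\la^i(u^i)\,r^i(u^i,a)\mid u^i],\label{eq:own}\\
\E[L_w(a)\mid u]&=R_\la=L_\la(x(u)).\label{eq:total}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:own} follows from Lemma~\ref{lem:best}. Taking expectations and summing over $i$ gives
\begin{equation}\label{eq:mean}
\E L_\la(x(u))=\E L_w(a)<\infty.
\end{equation}
By Fact~\ref{fact:sel}, there is a Borel selection $\hat a(u)$ of minimizers of $L_\la$. By (E1), $\E[w^i\mid u]=\la^i(u^i)$. Hence, by (E2),
\[
\E[L_w(a)\mid u]\le\E[L_w(\hat a(u))\mid u]=R_\la\le L_\la(x(u)).
\]
Together with \eqref{eq:mean}, this proves \eqref{eq:total}. So the new triple satisfies (E2), and it clearly satisfies (E1).

Take expectations in \eqref{eq:total} conditional on $u^i$, and subtract \eqref{eq:own}. All terms are almost surely finite, and we obtain
\[
\E[L_\la^{-i}(a)\mid u^i]=\E[L_w^{-i}(a)\mid u^i]=\E[t^i\mid u^i]+\E R_w^{-i}.
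\]
If $\la^i(u^i)<\infty$, then $w^i<\infty$ almost surely given $u^i$, and so $\E[t^i\mid u^i]=b^i$. In every case $\E[t^i\mid u^i]\le b^i$. Thus the new triple satisfies (E3) with the budgets $b^i+\E R_w^{-i}-\E R_\la^{-i}$. These are nonnegative because taxes are.
\end{proof}

For the rest of this section we work with this equilibrium and its budgets. It induces the same mechanism $x$. If the original equilibrium is symmetric, the new one is invariant under the same group $G$. Plans are now measures on $\U^{N-1}\times\A$ whose first marginal is the prior of $u^{-i}$.

\subsection{Interim Pareto optimality}
Let $y$ be a mechanism that gives type $v$ of agent $i$ the expected loss $d_y^i(v)$. Suppose that $d^i_y(u^i)\le d^i(u^i)$ almost surely, for all $i$. Then
\[
\E R_\la\le\E L_\la(y(u))=\sum_i\E[\la^id_y^i]\le\sum_i\E[\la^id^i]=\E R_\la<\infty.
\]
Hence $\la^id_y^i=\la^id^i<\infty$ almost surely. Where $\la^i$ is finite it is positive, so $d_y^i=d^i$. Where $\la^i$ is infinite, $d^i_y=d^i=0$. Thus $x$ is interim Pareto optimal. Changing $x$ on a null set does not affect this property.

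\subsection{Every type and every profile}
For each $i$ and $v$, the map $u^{-i}\mapsto x(v,u^{-i})$ defines a plan, which we call the \df{row} of $v$. By Lemma~\ref{lem:best}, there is a Borel set $\U^i_*$ with $\mu^i(\U^i_*)=1$ such that the row of each $v\in\U^i_*$ is best for $v$. We modify $x$ in three steps.

\smallskip\noindent\emph{Step 1: all rows are best.} The set of plans is tight and closed, hence compact. Cost is lsc by Fact~\ref{fact:lsc}, so the affordable plans form a nonempty compact convex set. The loss is jointly continuous in the type and the plan. So the pairs consisting of a type and an affordable plan that minimizes her loss form a closed set with nonempty sections. Applying Fact~\ref{fact:sel} to cost, we select a best plan for each $v$ in a Borel way. We disintegrate these plans into a map from $(v,u^{-i})$ to $\Delta(\A)$, which can be chosen jointly Borel.

Use this map in place of $x$ at each profile where $i$ is the only agent with $u^i\notin\U^i_*$, and do this for every $i$. The rows of the types in $\U^i_*$ are unchanged as plans. Now the row of every $v\in\U$ is best for $v$.

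\smallskip\noindent\emph{Step 2: symmetry.} If the equilibrium is symmetric, replace $x(u)$ by the average of $\sigma^{-1}x(\sigma u)$ over $\sigma\in G$. This changes $x$ only on a null set. The group $G$ maps best plans to best plans, and the best plans for a type form a convex set. So all rows remain best.

\smallskip\noindent\emph{Step 3: Pareto optimality.} Among the lotteries that every agent weakly prefers to $x(u)$, let $y(u)$ maximize the sum of utilities. By Fact~\ref{fact:sel} we may take $y$ to be Borel. In the symmetric case we may average it over $G$ as in Step 2, because the set of maximizers is convex. Then $y(u)$ is Pareto optimal at every $u$. Let $B$ be the Borel set of profiles at which $y(u)$ has a strictly larger sum of utilities than $x(u)$. Outside $B$, the lottery $x(u)$ is already Pareto optimal.

We claim that, for each $i$ and $v$, the set $\{u^{-i}:(v,u^{-i})\in B\}$ is null. Suppose not. The row of $v$ has finite cost, so under $x(v,\cdot)$ any agent $j\ne i$ with infinite weight almost surely has zero loss and cannot gain. Hence, at almost every point of this set, an agent who gains strictly under $y$ is either $i$ or an agent with a finite positive weight. The plan $y(v,\cdot)$ therefore has no greater loss for $v$ and no greater cost than the row of $v$, and one of the two is strictly smaller. This contradicts the fact that the row is best.

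Replace $x$ by $y$ on $B$. By the claim, $B$ is null and no row changes as a plan. The new mechanism is Pareto optimal at every profile. It is symmetric if the equilibrium is.

Finally, the row of every $v'$ is affordable, and the row of $v$ minimizes the loss for $v$ among affordable plans. Hence $v(\bar x^i(v))\ge v(\bar x^i(v'))$, and the mechanism is BIC. This proves Theorem~\ref{thm:eq}(3). \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:fair}}
When all agents are interchangeable and have equal budgets, $G$ is the group of all permutations. So Theorem~\ref{thm:main} follows from statements (1) and (3) of Theorem~\ref{thm:eq}.

For the corollary, fix a linear type $v$, extended to an affine function on $\R^n$. By anonymity and fixed supply, each agent's expected bundle is $Q/N$. Averaging the incentive constraints of $v$ over reports drawn from the prior gives $v(\bar x^i(v))\ge v(Q/N)$.

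Let $z$ be agent $i$'s expected bundle when she reports $v$. By anonymity, all the other agents then have the same expected bundle $z'$, and $z+(N-1)z'=Q$. Thus $v(Q/N)$ is a strict convex combination of $v(z)$ and $v(z')$. Since $v(z)\ge v(Q/N)$, we have $v(z')\le v(Q/N)\le v(z)$. So type $v$ envies no one. \qed

\section{Proof of Theorem~\ref{thm:HZ}}

Agents are substitutes, so Theorem~\ref{thm:eq} provides a symmetric equilibrium $(u,w,a)$ with budgets $b$, and a symmetric, BIC and efficient version $x$ of its mechanism. Define $\la$ as in Lemma~\ref{lem:pure}. For an object $l$, write $r^i(l)=\max u^i-u^i(l)$.

Leonard (1983) shows that, in an assignment market, the Vickrey--Clarke--Groves payments are the lowest competitive prices. Apply this to the values $w^iu^i(l)$. When all weights are finite, it gives $\rho\in\R^O_+$ such that
\begin{equation}\label{eq:leonard}
w^ir^i(a^i)+t^i\le w^ir^i(l)+\rho_l\quad\text{for all $i$ and $l$},\qquad \sum_it^i=\rho\cdot Q.
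\end{equation}
If some weights are infinite, replace them by a large finite number. Since $\A$ is finite and $R_w<\infty$, this leaves $a$ optimal and leaves all taxes unchanged. The agents concerned have $r^i(a^i)=0$, so the resulting $\rho$ also satisfies \eqref{eq:leonard} at the original weights. Select $\rho$ measurably and set $p(u)=\E[\rho\mid u]$. This is finite almost surely, because $\E[\rho\cdot Q]\le\sum_ib^i$. Set $p=0$ on the exceptional null set.

Taking expectations in \eqref{eq:leonard} conditional on $u$ gives, almost surely,
\begin{equation}\label{eq:avg}
\E[w^ir^i(a^i)+t^i\mid u]\ \le\ \min_{y\in\Delta(O)}\{\la^ir^i(y)+p\cdot y\}\ \le\ \la^ir^i(x^i)+p\cdot x^i.
\end{equation}
Sum over $i$. By \eqref{eq:total} and \eqref{eq:leonard}, the left side sums to $L_\la(x(u))+p\cdot Q$, which is finite. The right side sums to $L_\la(x(u))+p\cdot\sum_ix^i$, which is no larger. So equality holds throughout \eqref{eq:avg}, and $p\cdot(Q-\sum_ix^i)=0$. Since $\la^i>0$, this proves (1).

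Take expectations in \eqref{eq:avg}, now an equality, conditional on $u^i$, and subtract \eqref{eq:own}. We obtain $\E[p\cdot x^i\mid u^i]=\E[t^i\mid u^i]$. This is at most $b^i$, and it equals $b^i$ if $\la^i(u^i)<\infty$. If $\la^i(u^i)=\infty$, the type has zero loss. This proves (2).

For (3), types with infinite weight envy no one, so we may assume that $\la^i$ is finite almost surely. Compare $x^i$ with $y=x^j$ in \eqref{eq:avg}, and take expectations:
\[
\E[\la^ir^i(x^i)]+b^i\le\E[\la^ir^i(x^j)]+b^j.
\]
The left side is finite. If almost every type of $i$ envied $j$, we would have $\E[\la^ir^i(x^j)]<\E[\la^ir^i(x^i)]$. This is impossible when $b^i\ge b^j$. \qed

\section{Proof of Proposition~\ref{prop:converse}}

The argument is of the kind used by Holmstr\"om (1979) for Groves mechanisms. Let $W$ bound $\la^i$ on $V$, and take $v,v'\in V$. Since $x(v,u^{-i})$ minimizes $L_\la$ at $(v,u^{-i})$,
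\[
H(v)-H(v')\le\la^i(v)\big[v(\bar x^i(v))-v(\bar x^i(v'))\big].
\]
The bracket is nonnegative by BIC for $v$. By BIC for $v'$, it is at most $(v-v')(\bar x^i(v))-(v-v')(\bar x^i(v'))$.

Now take any two types $v_0,v_1\in V$, and divide the segment between them into $n$ equal steps. Apply the above to each step and add. The sum telescopes:
\[
H(v_1)-H(v_0)\le\frac Wn\big[(v_1-v_0)(\bar x^i(v_1))-(v_1-v_0)(\bar x^i(v_0))\big]\le\frac{2W}{n}.
\]
Let $n\to\infty$, and then exchange the roles of $v_0$ and $v_1$. This gives $H(v_0)=H(v_1)$. The expected tax is $H(v)-\E R_\la^{-i}$, so it is constant as well. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Abebe, R., R. Cole, V. Gkatzelis and J. D. Hartline (2020). A truthful cardinal mechanism for one-sided matching. \emph{Proceedings of SODA}.
\item Arrow, K. J. (1979). The property rights doctrine and demand revelation under incomplete information. In \emph{Economics and Human Welfare}, Academic Press.
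\item Ausubel, L. M. and P. R. Milgrom (2002). Ascending auctions with package bidding. \emph{Frontiers of Theoretical Economics} 1.
\item Azevedo, E. M. and E. Budish (2019). Strategy-proofness in the large. \emph{Review of Economic Studies} 86.
\item Azrieli, Y. and S. Kim (2014). Pareto efficiency and weighted majority rules. \emph{International Economic Review} 55.
\item Balder, E. J. (1984). A general approach to lower semicontinuity and lower closure in optimal control theory. \emph{SIAM Journal on Control and Optimization} 22.
\item Bei, X. and Z. Huang (2011). Bayesian incentive compatibility via fractional assignments. \emph{Proceedings of SODA}.
\item B\"orgers, T. and P. Postl (2009). Efficient compromising. \emph{Journal of Economic Theory} 144.
\item Braverman, M. (2021). Optimization-friendly generic mechanisms without money. arXiv:2106.07752.
\item Brown, L. D. and R. Purves (1973). Measurable selections of extrema. \emph{Annals of Statistics} 1.
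\item Cole, R. and Y. Tao (2021). On the existence of Pareto efficient and envy-free allocations. \emph{Journal of Economic Theory} 193.
\item Cramton, P., R. Gibbons and P. Klemperer (1987). Dissolving a partnership efficiently. \emph{Econometrica} 55.
\item Dasgupta, S. and D. Mishra (2022). Ordinal Bayesian incentive compatibility in random assignment model. \emph{Review of Economic Design} 26.
\item d'Aspremont, C. and L.-A. G\'erard-Varet (1979). Incentives and incomplete information. \emph{Journal of Public Economics} 11.
\item Echenique, F., A. Erlanson and A. Vakarova (2026). Fairness and incentives in combinatorial assignment. arXiv:2611.31557.
\item Echenique, F., A. Miralles and J. Zhang (2021). Fairness and efficiency for allocations with participation constraints. \emph{Journal of Economic Theory} 195.
\item Ehlers, L., D. Majumdar, D. Mishra and A. Sen (2020). Continuity and incentive compatibility in cardinal mechanisms. \emph{Journal of Mathematical Economics} 88.
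\item Gkatzelis, V., A. Psomas, X. Tan and P. Verma (2023). Getting more by knowing less: Bayesian incentive compatible mechanisms for fair division. arXiv:2306.02040.
\item Gorokh, A., S. Banerjee and K. Iyer (2021). From monetary to nonmonetary mechanism design via artificial currencies. \emph{Mathematics of Operations Research} 46.
\item He, Y., A. Miralles, M. Pycia and J. Yan (2018). A pseudo-market approach to allocation with priorities. \emph{American Economic Journal: Microeconomics} 10.
\item Holmstr\"om, B. (1979). Groves' scheme on restricted domains. \emph{Econometrica} 47.
\item Holmstr\"om, B. and R. B. Myerson (1983). Efficient and durable decision rules with incomplete information. \emph{Econometrica} 51.
\item Huang, Z. and S. Kannan (2012). The exponential mechanism for social welfare: private, truthful, and nearly optimal. \emph{Proceedings of FOCS}.
\item Hurwicz, L. (1972). On informationally decentralized systems. In \emph{Decision and Organization}, North-Holland.
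\item Hylland, A. (1980). Strategy proofness of voting procedures with lotteries as outcomes and infinite sets of strategies. Mimeo, University of Oslo.
\item Hylland, A. and R. Zeckhauser (1979). The efficient allocation of individuals to positions. \emph{Journal of Political Economy} 87.
\item Jackson, M. O. and H. F. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75.
\item Kikuchi, K. and Y. Koriyama (2023). A general impossibility theorem on Pareto efficiency and Bayesian incentive compatibility. arXiv:2303.05968.
\item Leonard, H. B. (1983). Elicitation of honest preferences for the assignment of individuals to positions. \emph{Journal of Political Economy} 91.
\item Miralles, A. (2012). Cardinal Bayesian allocation mechanisms without transfers. \emph{Journal of Economic Theory} 147.
\item Myerson, R. B. and M. A. Satterthwaite (1983). Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29.
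\item Segal, I. and M. D. Whinston (2011). A simple status quo that ensures participation (with application to efficient bargaining). \emph{Theoretical Economics} 6.
\item Shapley, L. S. (1962). Complements and substitutes in the optimal assignment problem. \emph{Naval Research Logistics Quarterly} 9.
\item Valadier, M. (1990). Young measures. In \emph{Methods of Nonconvex Analysis}, Lecture Notes in Mathematics 1446, Springer.
\item Zhou, L. (1990). On a conjecture by Gale about one-sided matching problems. \emph{Journal of Economic Theory} 52.
\end{list}}

\end{document}
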